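\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\proofof}[1]{\noindent{\sc Proof} of #1.\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\tm}{T_{max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{{\cal U}_m}
\newcommand{\B}{{\cal B}_m}
\newcommand{\cN}{{\cal N}}
\newcommand{\linf}{{L^\infty(\Omega)}}

\begin{document}
\title{A degenerate chemotaxis system with flux limitation:\\
Sharp criteria and genericity of finite-time blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine conditions under which radial solutions of
\[
u_t=\nabla\cdot\Big(\frac{u\nabla u}{\sqrt{u^2+|\nabla u|^2}}\Big)
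-\chi\nabla\cdot\Big(\frac{u\nabla v}{\sqrt{1+|\nabla v|^2}}\Big),
\qquad 0=\Delta v-\mu+u,
\]
blow up in a ball $\Omega\subset\R^n$ with no-flux boundary conditions. Here $\chi>1$, and $\mu=m/|\Omega|$ is the mean density. Bellomo and Winkler obtained blow-up for data lying above a certain concentration profile.

We prove that a solution blows up in finite time if and only if $|\nabla v|$ reaches $(\chi^2-1)^{-1/2}$ at some point and time. All other solutions are bounded. For large $m$, no two global solutions are ordered by concentration, so that blow-up occurs for an open and $C^3$-dense set of radial data.

For $n\ge2$ we also find the exact mass $m_\star=\lambda|\Omega|/\chi$ from which on every nonconstant datum more concentrated than $\mu$ blows up; $\lambda$ is the first positive radial Neumann eigenvalue. For $m<m_\star$ we determine exactly how much mass in a small ball forces blow-up, and we show that the boundary of the set of blow-up data contains data whose solutions are bounded but have gradients that blow up in infinite time.
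\end{abstract}

\section{Introduction}

{\bf Chemotaxis with bounded velocities.}\quad
In the flux-limited versions of the Keller-Segel model derived in \cite{BBNS}, neither diffusion nor taxis can move cells at arbitrary speed. We study the prototype
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=\nabla\cdot\Big(\frac{u\nabla u}{\sqrt{u^2+|\nabla u|^2}}\Big)
-\chi\nabla\cdot\Big(\frac{u\nabla v}{\sqrt{1+|\nabla v|^2}}\Big), & x\in\Omega,\ t>0,\\[2mm]
0=\Delta v-\mu+u, & x\in\Omega,\ t>0,\\[1mm]
\Big(\frac{u\nabla u}{\sqrt{u^2+|\nabla u|^2}}-\chi\frac{u\nabla v}{\sqrt{1+|\nabla v|^2}}\Big)\cdot\nu=0, & x\in\partial\Omega,\ t>0,\\[2mm]
u(x,0)=u_0(x), & x\in\Omega,
\end{array}\right.
\end{equation}
in $\Omega=B_R(0)\subset\R^n$. Given $m>0$, we write $\mu:=m/|\Omega|$ and
\[
\U:=\Big\{u_0\in C^3(\bar\Omega)\ \Big|\ u_0 \mbox{ is radial and positive in }\bar\Omega,\ \partial_\nu u_0=0\mbox{ on }\partial\Omega,\ \io u_0=m\Big\}.
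\]
Apart from the classical maximum principles, the only result on (\ref{0}) that we use without proof is the following one from \cite[Theorem 1.1]{BW1}.

\medskip\noindent
{\bf Theorem A}\ {\it
Let $n\ge1$, $\chi>0$ and $u_0\in\U$. Then (\ref{0}) has a radial classical solution on a maximal interval $[0,\tm)$, with $0<u\in C^{2,1}(\bar\Omega\times[0,\tm))$, and $u$ and $\nabla v$ are unique. If $\tm<\infty$, then $\limsup_{t\nearrow\tm}\|u(\cdot,t)\|_\linf=\infty$.}

\medskip\noindent
We denote by $\B$ the set of those $u_0\in\U$ for which $\tm<\infty$.

\medskip\noindent
{\bf Known conditions for blow-up.}\quad
If $\chi<1$, then $\B$ is empty \cite{BW1}. We therefore assume from now on that $\chi>1$, and we put
\[
\gamma:=\frac{1}{\sqrt{\chi^2-1}}.
\]
The starting point of this work is the main theorem of Bellomo and Winkler in \cite{BW2}, which for $n\ge2$ reads as follows.

\medskip\noindent
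{\bf Theorem B}\ {\it
For each $m>0$ there is a continuous nondecreasing function $M$ on $[0,R]$ such that some $u_0\in\U$ satisfy $\int_{B_r(0)}u_0\ge M(r)$ for all $r\in[0,R]$, and all such $u_0$ belong to $\B$.}

\medskip\noindent
For $n=1$ the same is stated there for $m>\gamma$. The profile $M$ is obtained from an exploding subsolution. The published version of \cite{BW2} also shows that blow-up data have nonempty interior in $L^\infty(\Omega)$ and are dense in $L^p(\Omega)$ for $p<1$. These results and Theorem A were extended to power-type mobilities in \cite{CMY} and \cite{MOY}. They leave open how much concentration is really needed, and how large $\B$ is.

More is known on such questions when diffusion is linear. For the classical system, optimal radial concentration criteria in the plane are given in \cite{BKZ}, and density of blow-up data in certain $L^p$ topologies is proved in \cite{W13}. Winkler \cite{W19} found a critical mass above which every nonconstant radial datum more concentrated than its mean blows up. For linear diffusion with limited taxis, see \cite{W22} and \cite{ML}.

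\medskip\noindent
{\bf Main results: Which data blow up?}\quad
We first replace the sufficient condition of Theorem B by a characterization. Let $\omega_n$ be the area of the unit sphere in $\R^n$, with $\omega_1=2$.

\begin{theo}\label{T1}
Let $n\ge1$, $m>0$ and $u_0\in\U$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\tm<\infty$;
\item[(ii)] $\|\nabla v(\cdot,t)\|_\linf\ge\gamma$ for some $t\in[0,\tm)$;
\item[(iii)] $\|u(\cdot,t)\|_\linf>2\|u_0\|_\linf+9n^2\chi\gamma^2$ for some $t\in[0,\tm)$.
\end{itemize}
In particular, all global solutions are bounded, and $u_0\in\B$ as soon as
\begin{equation}\label{one}
\Big|\int_{B_r(0)}u_0-m\Big(\frac rR\Big)^n\Big|\ge\gamma\,\omega_nr^{n-1}
\qquad\mbox{for a single }r\in(0,R).
\end{equation}
The set $\B$ is open in $\U$ with respect to the $L^1$ norm. It is nonempty if and only if $n\ge2$ or $m>2\gamma$.
\end{theo}

For $n=1$ this corrects the threshold stated in \cite{BW2}, where a factor $\omega_1=2$ is omitted in the one-dimensional estimates. The value $\gamma$ is the threshold for the mass in $(0,R)$, rather than in $(-R,R)$.

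We write $u_0\preceq\tilde u_0$ if $\int_{B_r(0)}u_0\le\int_{B_r(0)}\tilde u_0$ for all $r\in(0,R)$. Our second result says that for large masses no concentration hypothesis is needed for typical data.

\begin{theo}\label{T2}
Let $n\ge1$. There exists $m_0=m_0(n,\chi,R)$ such that the following holds for $m\ge m_0$. If $u_0,\tilde u_0\in\U$ are distinct and $u_0\preceq\tilde u_0$, then at least one of them belongs to $\B$. Consequently, each strictly ordered family in $\U$ has at most one element outside $\B$, and $\B$ is open and dense in $\U$ with respect to the $C^3(\bar\Omega)$ norm.
\end{theo}

For data that are more concentrated than their mean, the mass threshold can be computed. Let $\lambda=j_{n/2,1}^2/R^2$ be the first positive radial Neumann eigenvalue of $-\Delta$ in $\Omega$, where $j_{n/2,1}$ is the first positive zero of the Bessel function $J_{n/2}$, and let
\[
m_\star:=\frac{\lambda|\Omega|}{\chi}.
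\]

\begin{theo}\label{T3}
Let $n\ge2$.
\begin{itemize}
\item[(i)] If $m\ge m_\star$, then every nonconstant $u_0\in\U$ with $\mu\preceq u_0$ belongs to $\B$. This applies to all nonconstant, radially nonincreasing data.
\item[(ii)] If $m<m_\star$, then there is $r_\star\in(0,R)$ such that for all $r\in(0,r_\star]$,
\[
\sup\Big\{\int_{B_r(0)}u_0\ \Big|\ u_0\in\U\setminus\B,\ \mu\preceq u_0\Big\}
=m\Big(\frac rR\Big)^n+\gamma\,\omega_nr^{n-1}.
\]
The supremum is not attained, and it is unchanged if only nonincreasing data are admitted.
\end{itemize}
\end{theo}

Thus, precisely when $m\ge m_\star$, one may take $M(r)=m(r/R)^n$ in Theorem B, the constant being the only exception. When $m<m_\star$, the constant in (\ref{one}) cannot be lowered at any small radius.

Finally, condition (ii) of Theorem \ref{T1} cannot be relaxed to $\sup_t\|\nabla v(\cdot,t)\|_\linf\ge\gamma$. Moreover, gradient blow-up, which by Theorem A is impossible in finite time, does occur in infinite time.

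\begin{theo}\label{T4}
Let $n\ge2$ and $m<m_\star$. Then there is $u_0\in\U$, a limit in $C^3(\bar\Omega)$ of elements of $\B$, whose solution is global and bounded and satisfies
\[
\limsup_{t\to\infty}\|\nabla v(\cdot,t)\|_\linf=\gamma
\qquad\mbox{and}\qquad
\limsup_{t\to\infty}\|\nabla u(\cdot,t)\|_\linf=\infty.
\]
\end{theo}

All of these results concern radial solutions. We do not determine the least possible $m_0$ in Theorem \ref{T2}. For $n\ge2$ one might expect it to be $m_\star$, but Proposition \ref{P} shows that it is strictly larger.

\medskip\noindent
{\bf Plan of the paper.}\quad
As in \cite{JL} and \cite{BW2}, we reduce (\ref{0}) to a scalar equation (Section \ref{S2}). In Section \ref{S3} we follow spheres that enclose a fixed mass; such coordinates were used for the relativistic heat equation in \cite{CCM}. If the taxis speed on one of these spheres reaches the maximal diffusive speed $1$, the sphere hits the origin or the boundary. If this never happens, an intersection argument in the spirit of \cite{Mat} bounds $u$.

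Section \ref{S4} shows that for large $m$, two ordered global solutions eventually keep a definite distance, however close they were initially. The conclusion drawn from this follows a familiar pattern from monotone dynamics \cite{Hir}. Section \ref{S5} combines a Lyapunov functional of the kind introduced in \cite{Zel} with an eigenfunction test as in \cite{Kap}. Section \ref{S6} constructs supersolutions of height arbitrarily close to $\gamma$. The comparison lemmas are proved in the appendix.

\section{A parabolic problem satisfied by the signal gradient}\label{S2}

We write radial functions as functions of $r=|x|$. Let $g(\xi):=\xi/\sqrt{1+\xi^2}$, and for $|\xi|<\gamma$ let
\[
P(\xi):=\frac{\chi\xi}{\sqrt{1-\xi^2/\gamma^2}},\qquad
Q(\xi):=\int_0^\xi P,\qquad q:=\chi\gamma^2.
\]
Then $\chi g(\gamma)=1$, $g(P(\xi))=\chi g(\xi)$ and $\frac\chi2\xi^2\le Q(\xi)<q$. The function $P$ is odd and increasing, and it is convex on $[0,\gamma)$. We use the operators
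\[
DZ:=Z_r+\frac{n-1}{r}Z,\qquad LZ:=(DZ)_r,\qquad
\cN Z:=U\cdot\Big\{g\Big(\frac{LZ}{U}\Big)+\chi g(Z)\Big\},
\]
the last of which is defined where $U:=\mu+DZ$ is positive. If $|Z|<\gamma$, then
\begin{equation}\label{sign}
\cN Z\ \mbox{ has the same sign as }\ LZ+UP(Z).
\end{equation}

\begin{lem}\label{L21}
For a solution of (\ref{0}) with $u_0\in\U$, let
\[
w(r,t):=\int_0^r\rho^{n-1}u(\rho,t)\,d\rho,\qquad z:=r^{1-n}w-\frac{\mu r}{n},\qquad
p:=\frac{u_r}{u},\qquad E:=g(p)+\chi g(z).
\]
Then $z=-v_r$, $u=\mu+Dz$ and $z(0,t)=z(R,t)=0$, and
\begin{equation}\label{eq}
z_t=uE=\cN z,\qquad w_t=Ew_r.
\end{equation}
\end{lem}
\proof
Integrating the second equation in (\ref{0}) gives $v_r=-z$. The first equation then reads $u_t=D(uE)$, and another integration gives (\ref{eq}). The boundary condition says that $E(R,t)=0$, whence $w(R,t)=\mu R^n/n$.
\qed

We write $z_0:=z(\cdot,0)$. Note that $u_0\preceq\tilde u_0$ means $z_0\le\tilde z_0$, and that (\ref{one}) means $|z_0(r)|\ge\gamma$. The next lemma collects the consequences of the maximum principle that we need for pairs of solutions.

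\begin{lem}\label{L22}
Let $u$ and $\tilde u$ be two solutions of mass $m$ on $[0,T]$, and suppose that $u\le N$. Then
\begin{equation}\label{dep}
\max_{[0,R]}|\tilde w-w|(\cdot,t)\le e^{\chi Nt}\max_{[0,R]}|\tilde w-w|(\cdot,0)\qquad\mbox{for all }t\in[0,T].
\end{equation}
If $z_0\le\tilde z_0$, then $z\le\tilde z$. If in addition $z_0\not\equiv\tilde z_0$, then $w<\tilde w$ in $(0,R)\times(0,T]$.
\end{lem}
\proof
The first two claims follow from Lemma \ref{LA2} with $Z=\tilde z$. By (\ref{eq}) and the mean value theorem, $\tilde w-w$ solves a linear equation which is uniformly parabolic, with bounded coefficients, on compact subsets of $(0,R)\times[0,T]$. The strong maximum principle yields the last claim.
\qed

\section{The critical gradient. Proof of Theorem \ref{T1}}\label{S3}

\subsection{Large gradients: Motion of mass shells}

Once $|z|\ge\gamma$ on a sphere, diffusion can no longer reverse its motion.

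\begin{lem}\label{L31}
If $|z(r_0,t_0)|\ge\gamma$ at some point, then $\|z(\cdot,t)\|_\linf>\gamma$ for all $t\in(t_0,\tm)$, and $\tm<\infty$. If $|z(r_0,t_0)|>\gamma$, then
\begin{equation}\label{life}
\tm\le t_0+\frac{R}{\chi g(|z(r_0,t_0)|)-1}.
\end{equation}
\end{lem}
\proof
Let $z_\star:=z(r_0,t_0)$ and $w_\star:=w(r_0,t_0)$. Since $w_r>0$, the relation $w(X(t),t)=w_\star$ defines a $C^1$ function $X:[t_0,\tm)\to(0,R)$, and $X'=-E$ by (\ref{eq}). Along this curve,
\[
z(X(t),t)=w_\star X^{1-n}(t)-\frac\mu nX(t),
\]
which is a strictly decreasing function of $X(t)$.

Suppose that $z_\star\ge\gamma$. As $|g|<1$, we have $X'<1-\chi g(z_\star)\le0$ whenever $X\le r_0$. Hence $X$ decreases strictly, and $z(X(t),t)>z_\star$ for $t>t_0$. If $z_\star\le-\gamma$, we similarly have $X'>\chi g(|z_\star|)-1\ge0$ and $z(X(t),t)<z_\star$.

Since $X$ stays in $(0,R)$, we obtain (\ref{life}) when $|z_\star|>\gamma$. When $|z_\star|=\gamma$, we apply (\ref{life}) at a slightly later time.
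\qed

\subsection{Small gradients: Intersections with stationary arcs}

By an {\em arc} we mean a maximal solution $(S,U)$, defined on an interval $(a,b)\subset(0,R)$, of
\begin{equation}\label{arc}
S'=U-\mu-\frac{n-1}{r}S,\qquad U'=-UP(S),\qquad |S|<\gamma,\quad U>0.
\end{equation}
By (\ref{sign}), $\cN S=0$. Although $P$ is unbounded, it is integrable, and for this reason a large density cannot drop much along the arcs that we need.

\begin{lem}\label{L32}
Let $A>2\mu+9n^2q$. If an arc satisfies $U(r_0)=A-q$ and $\mu+nS(r_0)/r_0\le A$ at some $r_0$, then $U\ge A-(2n+1)q$ throughout $(a,b)$.
\end{lem}
\proof
On any interval on which $S\le0$ and $U\ge2\mu$, we have $S'\ge U/2$ and hence $0\le U'\le2|P(S)|S'$. So $U$ varies by at most $2q$ on such an interval.

Let us first move to the left from $r_0$. As long as $S>0$, the value of $U$ can only grow. If we reach a point where $S\le0$, then from there on $S$ remains negative and $U\ge A-3q>2\mu$, by the preceding remark.

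Moving to the right, $U$ increases while $S<0$, but not beyond $A+q$. It thus suffices to consider the case where there is a first $r_1\ge r_0$ with $S(r_1)\ge0$. Then $|U(r_1)-A|\le q$. The function $Y:=\mu+nS/r$ satisfies $Y(r_1)\le A$ and
\[
Y'=\frac nr(U-Y),\qquad S'=U-\frac\mu n-\frac{n-1}{n}Y.
\]
Consider the maximal interval $[r_1,r_2)$ on which $S\ge0$ and $U>A-(2n+2)q$. There $U\le A+q$, hence $Y\le A+q$, and therefore
\[
S'\ge\frac{A+q-\mu}{n}-(2n+3)q\ge\frac{A+q}{2n}\ge\frac{U}{2n},
\]
because $A\ge2\mu+(4n^2+6n-1)q$. It follows that $-U'\le2nP(S)S'$, so that $U\ge A-(2n+1)q$ on $[r_1,r_2)$. As $S$ increases on this interval, we must have $r_2=b$.
\qed

An arc that is steeper than the initial data remains steeper than the solution wherever the two meet.

\begin{lem}\label{L33}
Suppose that $|z|<\gamma$ in $[0,R]\times[0,t_0]$, and let $(S,U)$ be an arc with $U>\|u_0\|_\linf$. Then $d:=r^{n-1}(z-S)$ cannot satisfy $d(r_1,t_0)<0<d(r_2,t_0)$ with $a<r_1<r_2<b$.
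\end{lem}
\proof
We have $d=w-W$, where $W:=r^{n-1}S+\mu r^n/n$ is bounded and $W'=r^{n-1}U>0$. Thus $d$ extends continuously to $[a,b]\times[0,t_0]$, and $d(\cdot,0)$ is strictly decreasing.

Let $c\in\{a,b\}$. If $c\in\{0,R\}$, then $d(c,\cdot)$ is constant. Otherwise $S$ has a limit at $c$, and this limit is $\pm\gamma$, for if not, $\ln U$ would converge too and the arc could be continued. In both cases the sign of $d(c,t)$ does not depend on $t$.

If $d(a,\cdot)<0$, then $d<0$ on the whole parabolic boundary, and $d\le0$ by Lemma \ref{LA2}. Likewise, $d(b,\cdot)>0$ implies $d\ge0$. We may therefore assume that $d(a,\cdot)\ge0\ge d(b,\cdot)$.

Fix $\Lambda>\chi\max_{[0,R]\times[0,t_0]}u$ and put $\delta:=e^{-\Lambda t}d$. If the claim were false, then
\[
\min\{-\delta(r_1,t),\,\delta(r_2,t)\},\qquad a\le r_1\le r_2\le b,\quad t\in[0,t_0],
\]
would have a positive maximum, attained at some $(r_1,r_2,t)$ with $t>0$. Pick a zero $\bar r\in(r_1,r_2)$ of $\delta(\cdot,t)$. We may assume that $r_1$ minimizes $\delta(\cdot,t)$ on $[a,\bar r]$ and that $r_2$ maximizes it on $[\bar r,b]$. Both are interior points, so Lemma \ref{LA1} gives $\delta_t(r_1,t)>0>\delta_t(r_2,t)$. At slightly earlier times, both $-\delta(r_1,\cdot)$ and $\delta(r_2,\cdot)$ are therefore larger, which contradicts maximality.
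\qed

Together, the two lemmas yield a bound which does not depend on time.

\begin{lem}\label{L34}
If $|z|<\gamma$ in $[0,R]\times[0,T]$, then $u\le2\|u_0\|_\linf+9n^2q$ there.
\end{lem}
\proof
Suppose that the maximum $A$ of $u$ is larger, and let it be attained at time $t_0$. Choose $r_0\in(0,R)$ with $u(r_0,t_0)>A-q$, and consider the arc with $S(r_0)=z(r_0,t_0)$ and $U(r_0)=A-q$.

The number $\mu+nS(r_0)/r_0$ is the mean of $u(\cdot,t_0)$ over $B_{r_0}(0)$, so it is at most $A$. Since $\mu\le\|u_0\|_\linf$, Lemma \ref{L32} shows that $U>\|u_0\|_\linf$ on the arc. But $d(r_0,t_0)=0$ and $d_r(r_0,t_0)=r_0^{n-1}(u(r_0,t_0)-U(r_0))>0$, contrary to Lemma \ref{L33}.
\qed

\proofof{Theorem \ref{T1}}
Lemma \ref{L31}, Theorem A and Lemma \ref{L34} show, respectively, that (ii) implies (i), that (i) implies (iii), and that (iii) implies (ii).

If $u_0\in\B$, then $|z(r_0,t_0)|>\gamma$ at some point, by Lemma \ref{L31}. According to (\ref{dep}), a solution whose datum is sufficiently close to $u_0$ in $L^1(\Omega)$ either does not exist beyond $t_0$ or satisfies the same inequality. Hence $\B$ is open.

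If $n\ge2$ or $m>2\gamma$, then (\ref{one}) holds for data with almost all of their mass in a sufficiently small ball. If $n=1$, then $w$ and $\mu r$ both lie in $(0,m/2)$ for $r\in(0,R)$. Thus $|z|<m/2$, and (ii) is impossible for $m\le2\gamma$.
\qed

\section{Generic blow-up. Proof of Theorem \ref{T2}}\label{S4}

In this section all solutions are global, so that $|z|<\gamma$ and $|E|<2$. We label each sphere by the radius it would have in the homogeneous state,
\[
s(r,t):=\Big(\frac{nw(r,t)}{\mu}\Big)^{1/n},\qquad\mbox{and we put}\quad a:=s_r=\frac{r^{n-1}u}{\mu s^{n-1}}.
\]
Then
\begin{equation}\label{s}
s_t=Es_r,\qquad s_{rr}=a\Big(p+\frac{n-1}{r}\Big)-\frac{n-1}{s}a^2,\qquad |s-r|\le\frac{n\gamma}{\mu}.
\end{equation}
The last inequality holds because $r^{n-1}|s-r|\le|s^n-r^n|=nr^{n-1}|z|/\mu$.

On the set $G:=\{(r,t)\mid R/3\le s(r,t)\le2R/3\}$ we define
\[
\Psi:=h^{16}(s)\,e^{K(r-s)^2},\qquad h(s):=\Big(s-\frac R3\Big)\Big(\frac{2R}{3}-s\Big).
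\]
The exponential factor compensates for the concavity of $h^{16}$ where $u$ is large. This is what makes the constant $C_1$ below independent of the solution.

\begin{lem}\label{L41}
There are $K\ge1$ and $C_1>0$, depending only on $n$ and $R$, such that the following holds if $\mu\ge\max\{12n\gamma/R,\,2Kn\gamma\}$. On $G$ we have $R/4\le r\le3R/4$, and wherever $\Psi>0$,
\begin{equation}\label{Psi}
|\Psi_t-E\Psi_r|\le2\Psi,\qquad \Psi_{rr}\ge\frac{\Psi_r^2}{2\Psi}-C_1(1+p^2)\Psi.
\end{equation}
If $u\le N$, then moreover $\Psi+|\Psi_r|+|\Psi_{rr}|/\sqrt{1+p^2}$ is bounded on $G$ by a constant depending only on $N$, $\mu$, $n$ and $R$.
\end{lem}
\proof
By (\ref{s}), $r$ lies in the stated range and $k:=2K(r-s)$ satisfies $|k|\le1$. Since $\Psi_t-E\Psi_r=-Ek\Psi$, the first inequality in (\ref{Psi}) holds.

Let $\beta:=\ln\Psi$ and $b:=16\ln h$, so that $b''=-32/h-b'^2/16$. Then
\[
\beta_r=b'a+k(1-a),\qquad \beta_{rr}=b''a^2+2K(1-a)^2+(b'-k)s_{rr},
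\]
and $\beta_r^2\ge\frac12b'^2a^2-(1-a)^2$. Below, $C$ denotes constants depending only on $n$ and $R$. By (\ref{s}) and Young's inequality,
\[
|(b'-k)s_{rr}|\le\frac{b'^2+1}{16}a^2+C(|b'|+1)a^2+C(1+p^2).
\]
Consequently,
\[
\beta_{rr}+\frac12\beta_r^2\ge\Big\{\frac{b'^2}{8}-\frac{32}{h}-C(|b'|+1)\Big\}a^2+\Big(2K-\frac12\Big)(1-a)^2-C(1+p^2).
\]
Near the zeros of $h$, the quantity $b'^2$ is of order $h^{-2}$. The expression in braces is therefore at least $-C_0$ for some $C_0=C_0(n,R)>0$. We choose $K:=C_0+1$. Since $a^2\le2(1-a)^2+2$, we obtain $\beta_{rr}+\frac12\beta_r^2\ge-C_1(1+p^2)$, which is the second inequality in (\ref{Psi}).

The last claim follows from the formulas for $\beta_r$ and $\beta_{rr}$, because $a\le CN/\mu$ and $h^{16}(1+b'^2+|b''|)$ is bounded.
\qed

Let $X(t)$ be the radius at which $s(\cdot,t)=R/2$. The next lemma separates ordered global solutions by an amount that does not depend on their initial distance.

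\begin{lem}\label{L42}
There is $m_0=m_0(n,\chi,R)$ such that for all $m\ge m_0$ and $N>0$ there exists $\delta>0$ with the following property. If $u_0\preceq\tilde u_0$ are distinct elements of $\U\setminus\B$ and $u\le N$, then
\[
\liminf_{t\to\infty}\big(X(t)-\tilde X(t)\big)\ge\delta.
\]
\end{lem}
\proof
Let $\mu$ be as in Lemma \ref{L41}, and let $\Psi$ be built from $u$. For $\eps>0$, put
\[
\hat r:=r-\eps\Psi,\qquad
\hat p:=\frac{1}{\hat r_r}\Big(p+\frac{n-1}{r}\Big)-\frac{\hat r_{rr}}{\hat r_r^2}-\frac{n-1}{\hat r}.
\]
Then
\begin{equation}\label{phat}
\hat p-p=\eps\Big\{\Big(p+\frac{n-1}{r}\Big)\frac{\Psi_r}{\hat r_r}+\frac{\Psi_{rr}}{\hat r_r^2}-\frac{(n-1)\Psi}{r\hat r}\Big\}.
\end{equation}
By the last claim in Lemma \ref{L41}, there is $\eps_0=\eps_0(N,\mu,n,R)>0$ such that for $\eps\le\eps_0$,
\[
\hat r\ge\frac R8,\qquad\frac12\le\hat r_r\le2,\qquad|\hat p-p|\le\frac12\sqrt{1+p^2}\qquad\mbox{on }G.
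\]
In particular, $g'\le8/(1+p^2)$ between $p$ and $\hat p$.

By Young's inequality, the first summand in the braces in (\ref{phat}) is at least $-\Psi_r^2/(2\Psi\hat r_r^2)-\frac12(p+\frac{n-1}{r})^2\Psi$. So (\ref{Psi}) gives $\hat p-p\ge-C_2(1+p^2)\eps\Psi$ with $C_2=C_2(n,R)$, and hence
\begin{equation}\label{gp}
g(\hat p)-g(p)\ge-8C_2\eps\Psi.
\end{equation}
We fix $m_0$ so large that for $m\ge m_0$, Lemma \ref{L41} applies and
\begin{equation}\label{m0}
\frac{\chi g'(\gamma)\mu}{n}>3+8C_2.
\end{equation}

By Lemma \ref{L22}, $w<\tilde w$ in $(0,R)\times(0,\infty)$. Let $\eps=\eps(t)$ solve $\eps'=\eps(1-\eps/\eps_0)$ for $t\ge1$, with $\eps(1)\in(0,\eps_0)$ so small that
\[
f(r,t):=\tilde w(\hat r(r,t),t)-w(r,t)
\]
is positive on $G\cap\{t=1\}$. We claim that $f>0$ on $G\cap\{t\ge1\}$.

On the lateral boundary of $G$ we have $\Psi=0$ and thus $f>0$. If the claim failed, there would be a first zero of $f$, at which $\Psi>0$, $f_r=0$, $f_{rr}\ge0$ and $f_t\le0$. In what follows, quantities with a tilde are evaluated at $(\hat r,t)$.

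The condition $f_r=0$ means that $w_r=\tilde w_r\hat r_r$. Since $w_{rr}=(p+\frac{n-1}{r})w_r$, and likewise for $\tilde w$, the condition $f_{rr}\ge0$ means that $\tilde p\ge\hat p$. By (\ref{eq}), the condition $f_t\le0$ means that $\tilde E+\hat r_t-\hat r_rE\le0$. With (\ref{Psi}), this gives
\[
\tilde E-E\le\eps'\Psi+\eps(\Psi_t-E\Psi_r)\le3\eps\Psi.
\]
On the other hand, $f=0$ implies that
\[
\tilde z-z=(\hat r^{1-n}-r^{1-n})w+\frac\mu n(r-\hat r)\ge\frac\mu n\eps\Psi.
\]
Both $z$ and $\tilde z$ lie in $(-\gamma,\gamma)$, where $g'\ge g'(\gamma)$. Using (\ref{gp}), we find that
\[
\tilde E-E\ge\Big(\frac{\chi g'(\gamma)\mu}{n}-8C_2\Big)\eps\Psi.
\]
These two estimates contradict (\ref{m0}), which proves the claim.

At $r=X(t)$ the claim yields $\tilde X(t)<X(t)-\eps(t)h^{16}(R/2)$. As $\eps(t)\to\eps_0$, we may take $\delta:=\eps_0h^{16}(R/2)$.
\qed

\proofof{Theorem \ref{T2}}
Suppose that $u_0\preceq\tilde u_0$ are distinct and that neither belongs to $\B$. For $\alpha\in[0,1]$, let $u^\alpha$ be the solution with datum $(1-\alpha)u_0+\alpha\tilde u_0$. By Lemma \ref{L22}, $-\gamma<z\le z^\alpha\le\tilde z<\gamma$. Theorem \ref{T1} then shows that all $u^\alpha$ are global and bounded by a common constant $N$.

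We apply Lemma \ref{L42} to the $J$ consecutive pairs in $u^0,u^{1/J},\dots,u^1$ and add the results. This gives $J\delta\le R$ for every $J$, which is impossible.

For density, fix a nonconstant, smooth, radially nonincreasing function $\psi$ with $\io\psi=0$ and $\psi_r(R)=0$. Given $u_0\in\U$, the functions $u_0+\alpha\psi$ with small $|\alpha|$ form a strictly ordered family in $\U$. All but at most one of them lie in $\B$. Openness was shown in Theorem \ref{T1}.
\qed

\section{Concentrated data with $m\ge m_\star$. Proof of Theorem \ref{T3}(i)}\label{S5}

From now on $n\ge2$. For radial functions,
\begin{equation}\label{lift}
\frac{LZ}{r}=\Delta_{n+2}\Big(\frac Zr\Big),
\end{equation}
where $\Delta_{n+2}$ is the Laplacian in $\R^{n+2}$. Choose $\varphi$ so that $\varphi/r$ is a positive principal Dirichlet eigenfunction of the ball of radius $R$ in $\R^{n+2}$. The eigenvalue is $\lambda$, the function $\varphi/r$ has negative derivative on $(0,R]$, and $\varphi$ is comparable to $r(R-r)$.

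With $\psi:=D\varphi$ we have $\psi_r=L\varphi=-\lambda\varphi$ and $\io\psi=0$, so $\psi$ is the Neumann eigenfunction belonging to $\lambda$. Since $n\ge2$,
\[
H:=\frac{n-1}{r}\varphi-\varphi_r>0\qquad\mbox{in }(0,R).
\]
Integrations by parts give
\begin{equation}\label{ints}
\io\psi^2=\lambda\io\varphi^2,\qquad
\io\psi^3=2\lambda\io\varphi^2\psi=\frac{4\lambda(n-1)}{3}\io\frac{\varphi^3}{r}>0.
\end{equation}

Global solutions satisfy $|z|<\gamma$, and in this range the functional
\[
F(t):=\io u\ln u-\io Q(z)
\]
is well defined and nonincreasing, as the next proof shows.

\begin{lem}\label{L51}
Let $m\ge m_\star$. Then every global solution with $z_0\ge0$ satisfies $F(0)\ge m\ln\mu$.
\end{lem}
\proof
Comparison with the constant solution gives $0\le z<\gamma$. Since $u_t=D(uE)$, $z_t=uE$ and $E(R,t)=0$,
\[
-F'(t)={\cal D}(t):=\io u\,\big(g(p)+g(P(z))\big)\big(p+P(z)\big).
\]
The integrand is nonnegative, because $g$ is odd and increasing. By Jensen's inequality,
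\begin{equation}\label{Jen}
F(t)\ge m\ln\mu-\io Q(z)\ge m\ln\mu-q|\Omega|.
\end{equation}
Hence there are $t_k\to\infty$ with ${\cal D}(t_k)\to0$.

Let $\xi:=(p+\chi z)_+$ and $c:=g'(\chi\gamma+1)$. Where $\xi>0$, we have $p+P(z)\ge\xi$ and
\[
g(p)+g(P(z))\ge g(\xi-\chi z)-g(-\chi z)\ge c\min\{\xi,1\}.
\]
Thus $\io u\xi\le\eps m+{\cal D}/(c\eps)$ for all $\eps\in(0,1)$, and so $\io u\xi\to0$ along $(t_k)$.

Using $u=\mu+Dz$ and integrating by parts, we find
\[
\io u\xi\varphi\ge\io(u_r+\chi uz)\varphi=(\chi\mu-\lambda)\io z\varphi+\frac\chi2\io Hz^2.
\]
As $\chi\mu\ge\lambda$ and $z\ge0$, it follows that $z(\cdot,t_k)\to0$ in measure. Since $Q$ is bounded and continuous, $\io Q(z(\cdot,t_k))\to0$. The claim now results from $F(0)\ge F(t_k)$ and (\ref{Jen}).
\qed

\proofof{Theorem \ref{T3}(i)}
Suppose that $z_0\ge0$ and $z_0\not\equiv0$, and that the solution is global. The function
\[
y:=\frac zr=\int_0^1\big(u(\sigma r,t)-\mu\big)\sigma^{n-1}\,d\sigma\ge0
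\]
is of class $C^{2,1}$ when viewed as a radial function in $\R^{n+2}$. By (\ref{eq}) and (\ref{lift}),
\[
y_t=\frac{u}{\sqrt{u^2+u_r^2}}\,\Delta_{n+2}y+\frac{\chi u}{\sqrt{1+z^2}}\,y,\qquad y(R,t)=0.
\]
The strong maximum principle and Hopf's lemma show that $z(\cdot,1)\ge\eps\varphi$ for all small $\eps>0$.

For such $\eps$, let $\tilde u$ be the solution with datum $\mu+\eps\psi\in\U$, for which $\tilde z_0=\eps\varphi$. Then $0\le\tilde z(\cdot,t)\le z(\cdot,1+t)<\gamma$, so $\tilde u$ is global by Theorem \ref{T1}. However, Taylor's formula, (\ref{ints}) and $Q(\xi)\ge\frac\chi2\xi^2$ give
\[
\tilde F(0)-m\ln\mu\le\frac{\eps^2(\lambda-\chi\mu)}{2\mu}\io\varphi^2-\frac{\eps^3}{6\mu^2}\io\psi^3+O(\eps^4).
\]
The right-hand side is negative for small $\eps$, also when $m=m_\star$. This contradicts Lemma \ref{L51}.
\qed

The same cubic term has a stabilizing effect on data that are less concentrated than the constant.

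\begin{prop}\label{P}
Let $n\ge2$. If $m-m_\star\ge0$ is sufficiently small, then $\U\setminus\B$ has nonempty interior in $\U$ with respect to the $L^\infty$ norm. In particular, any $m_0$ as in Theorem \ref{T2} satisfies $m_0>m_\star$.
\end{prop}
\proof
Let $c:=\chi\io\varphi^2\psi/\io\varphi^2$, which is positive by (\ref{ints}). By (\ref{lift}) and the Fredholm alternative, the equation $L\eta+\lambda\eta=c\varphi-\chi\varphi\psi$ has a solution for which $\eta/r$ is smooth and $\eta(R)=0$. In particular, $|\eta|\le C\varphi$.

For $Z:=-\eps\varphi+\eps^2\eta$ we compute
\[
LZ+(\mu+DZ)P(Z)=\eps^2c\varphi+(\chi\mu-\lambda)Z+O(\eps^3\varphi).
\]
Fix $\eps$ small and let $0\le\chi\mu-\lambda\le c\eps/4$. Then $-\gamma<Z\le-\eps\varphi/2$, and $\cN Z\ge0$ by (\ref{sign}). By Lemma \ref{LA2} and Theorem \ref{T1}, all data with $Z\le z_0\le0$ give global solutions.

These data include an $L^\infty$ neighborhood of $\mu-\frac\eps4\psi$ in $\U$. Indeed, a perturbation $f$ with zero mean changes $z_0$ by at most $C\|f\|_\linf\varphi$.
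\qed

\section{Supersolutions for $m<m_\star$. Proofs of Theorems \ref{T3}(ii) and \ref{T4}}\label{S6}

\subsection{Construction of supersolutions}

Let $\chi\mu<\lambda$. Fix $\kappa\in(0,1)$ and $\lambda'$ with $\chi\mu<\lambda'<\kappa^2\lambda$. Since $n\ge2$,
\[
Lr^{-1/2}=-\frac32\Big(n-\frac32\Big)r^{-5/2}\le-\frac34r^{-5/2}.
\]
As $\varphi(\kappa r)>0$ on $(0,R]$, we can choose $A>0$ so large that $\sigma(r):=r^{-1/2}+A\varphi(\kappa r)$ satisfies
\begin{equation}\label{sig}
L\sigma+\lambda'\sigma\le-\frac12r^{-5/2}\qquad\mbox{in }(0,R].
\end{equation}
For small $\rho>0$ and $\theta\in(0,1)$ we define
\[
Z_{\rho,\theta}:=\theta\gamma\,\Theta(\tau),\qquad
\Theta(\tau):=1-(1-\tau)^{4/3},\qquad
\tau(r):=\left\{\begin{array}{ll}r/\rho,&r\le\rho,\\ \sigma(r)/\sigma(\rho),&r\ge\rho.\end{array}\right.
\]
With the exponent $\frac43$, the singularity of $\Theta''$ at $\tau=1$ balances that of $P$ at $\gamma$.

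\begin{lem}\label{L61}
There is $r_\star\in(0,R)$ such that for all $\rho\in(0,r_\star]$ and $\theta\in(0,1)$, the function $Z=Z_{\rho,\theta}$ satisfies
\[
\theta\gamma\min\Big\{\frac r\rho,\frac\rho r\Big\}\le Z\le\theta\gamma,
\]
as well as $Z<\theta\gamma$, $\mu+DZ>0$ and $\cN Z<0$ in $(0,R]\setminus\{\rho\}$. Moreover, if $z\in C^2$, then $r^{n-1}(z-Z)$ has no local maximum at $\rho$.
\end{lem}
\proof
Fix $\rho_1\in(0,R)$ such that on $(0,\rho_1]$,
\[
\frac{\sigma}{4r}\le-\sigma'\le\frac\sigma r,\qquad\sigma\le2r^{-1/2},\qquad
\frac43\chi\big(\mu r^2+(n-1)\gamma r\big)<\frac1{36}.
\]
On this interval $\sigma$ decreases and $r\sigma$ is nondecreasing. Also, $\sigma(\rho)\to\infty$ and $\rho\sigma(\rho)\to0$ as $\rho\to0$. For small $\rho$ we therefore have $\rho/r\le\tau<1$ on $(\rho,R]$. Since $\tau\le\Theta\le\frac43\tau$ and $\Theta<1$ for $\tau<1$, the bounds on $Z$ follow.

Concavity gives $\tau\Theta'\le\Theta$. Hence
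\[
L(\Theta(\tau))=\Theta''\tau_r^2+\Theta'L\tau+\frac{n-1}{r^2}(\tau\Theta'-\Theta)\le\Theta''\tau_r^2+\Theta'L\tau.
\]
Write $\Gamma:=\theta\gamma(1-\tau)^{-2/3}$ and $U:=\mu+DZ$. Using the convexity of $P$ and $1-\Theta^2\ge(1-\tau)^{4/3}$, we arrive at
\[
-LZ\ge\Gamma\cdot\Big\{\frac49\tau_r^2-\frac43(1-\tau)L\tau\Big\},\qquad P(Z)\le\chi\Gamma\Theta.
\]
By (\ref{sign}), it remains to check that $U>0$ and that the expression in braces exceeds $\chi U\Theta$.

{\em Inner region: $0<r<\rho$.} Here $L\tau=0$, so the expression in braces equals $4/(9\rho^2)$. Moreover, $\mu\le U\le\mu+4n\gamma/(3\rho)$. This suffices for small $\rho$.

{\em Intermediate region: $\rho<r\le\rho_1$.} By (\ref{sig}), $-L\tau\ge\tau/(4r^2)$, and $\tau_r^2\ge\tau^2/(16r^2)$. The expression in braces is thus at least
\[
\frac{\tau}{r^2}\Big(\frac{\tau}{36}+\frac{1-\tau}{3}\Big)\ge\frac{\tau}{36r^2}.
\]
From $-\tau/r\le\tau_r<0$ and $n\ge2$ we get $0\le DZ\le(n-1)\gamma/r$. Hence $\chi U\Theta\le\frac43\chi(\mu+(n-1)\gamma/r)\tau<\tau/(36r^2)$.

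{\em Outer region: $\rho_1\le r\le R$.} Here $\tau\to0$ in $C^1$ as $\rho\to0$, so that $U\to\mu$ uniformly, also with respect to $\theta$. By (\ref{sig}), the expression in braces is at least $\frac43(1-\tau)\lambda'\tau$. For small $\rho$ this exceeds $\frac43\chi U\tau\ge\chi U\Theta$, because $\lambda'>\chi\mu$.

Finally, $\theta\gamma-Z\ge c|r-\rho|^{4/3}$ near $\rho$ for some $c>0$. The symmetric second difference of $r^{n-1}(z-Z)$ at $\rho$ is therefore positive for small increments, which rules out a local maximum.
\qed

In combination with Lemma \ref{LA2} and Theorem \ref{T1}, this shows that
\begin{equation}\label{trap}
0\le z(\cdot,t_0)\le Z_{\rho,\theta}\ \mbox{ for some }t_0<\tm\quad\Longrightarrow\quad\tm=\infty.
\end{equation}

\subsection{Optimality of the concentration condition}

We shrink $r_\star$ so that $2n\gamma\rho^{n-1}<\mu(R^n-\rho^n)$ for all $\rho\le r_\star$.

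\begin{lem}\label{L62}
Let $0<a\le2\gamma$ and $0<\eps<\rho\le r_\star$. Then there is a nonincreasing $u_0\in\U$ with
\[
0\le z_0\le a\min\Big\{\frac r\rho,\frac\rho r\Big\}\quad\mbox{in }(0,R],\qquad z_0=\frac{ar}{\rho}\quad\mbox{in }[0,\rho-\eps],
\]
and such that $z_0(\rho)\to a$ as $\eps\to0$.
\end{lem}
\proof
Take a smooth nondecreasing $\zeta$ with $\zeta=0$ on $[0,\rho-\eps]$ and $\zeta=1$ on $[\rho,R]$. Let $u_0:=\mu+na/\rho-C\zeta$, with $C$ chosen so that $\io u_0=m$. On $[\rho,R]$ we then have
\[
-\mu<-\frac{na\rho^{n-1}}{R^n-\rho^n}\le u_0-\mu<0.
\]
So $u_0$ is positive, and it is bounded independently of $\eps$. Its monotonicity gives $0\le z_0\le ar/\rho$. Since $r^{n-1}z_0$ decreases on $[\rho,R]$, also $z_0\le a(\rho/r)^{n-1}\le a\rho/r$ there. The remaining claims are immediate.
\qed

\proofof{Theorem \ref{T3}(ii)}
Let $\rho\le r_\star$. By Theorem \ref{T1}, $z_0(\rho)<\gamma$ for every $u_0\notin\B$. Conversely, the data from Lemma \ref{L62} with $a=\theta\gamma$ give global solutions, by Lemma \ref{L61} and (\ref{trap}). For these data, $z_0(\rho)$ is arbitrarily close to $\gamma$ if $\theta$ is close to $1$ and $\eps$ is small.
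\qed

\subsection{Solutions at the threshold}

If a solution stays away from the level $\gamma$, the peak of the supersolution can be moved toward the origin until it traps all nearby solutions as well.

\medskip
\proofof{Theorem \ref{T4}}
Let $u_0^1$ be given by Lemma \ref{L62} with $a=2\gamma$, $\rho=r_\star/4$ and $\eps=\rho/2$. Then $z_0^1(\rho/2)=\gamma$, so $u_0^1\in\B$. Put $u_0^\alpha:=\mu+\alpha(u_0^1-\mu)$ for $\alpha\in[0,1]$, and let $\rho_2:=r_\star/16$. By Lemma \ref{L61}, for all $\theta\in[\frac12,1)$,
\begin{equation}\label{ini}
0\le z_0^\alpha\le Z_{\rho_2,\theta}\ \mbox{ in }[0,\rho_2],\qquad
0\le z_0^\alpha\le Z_{r_\star,\theta}\ \mbox{ in }[r_\star,R].
\end{equation}
Let $\alpha_\star:=\inf\{\alpha\mid u_0^\alpha\in\B\}$. Since $\B$ is open and $\mu\notin\B$, the solution $u$ with datum $u_0^{\alpha_\star}$ is global and hence bounded. Its datum is a $C^3$ limit of elements of $\B$.

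Suppose that $\sup z<\gamma$, and pick $\frac12\le\theta'<\theta<1$ with $\sup z<\theta'\gamma$. The set
\[
\{(\rho,r)\mid\rho_2\le\rho\le r_\star,\ \rho\le r\le R,\ Z_{\rho,\theta}(r)\le\theta'\gamma\}
\]
is compact and does not meet $\{r=\rho\}$. On it we therefore have $\cN Z_{\rho,\theta}\le-c$ and $|\partial_\rho Z_{\rho,\theta}|\le C$ with some $c,C>0$. Let $\rho(t):=r_\star-ct/C$, and define $t_0$ by $\rho(t_0)=\rho_2$. Then $Z(r,t):=Z_{\rho(t),\theta}(r)$ satisfies $Z_t\ge\cN Z$ wherever $t\le t_0$, $r\ge\rho(t)$ and $Z\le\theta'\gamma$.

For $\alpha$ close to $\alpha_\star$, (\ref{dep}) shows that $z^\alpha\le\theta'\gamma$ in $[\rho_2,R]$ for all $t\le t_0$ at which $z^\alpha$ exists. In particular, $Z<\theta'\gamma$ at each point of this region where $z^\alpha>Z$. We may thus use (\ref{ini}) and apply Lemma \ref{LA2}, once on $\{\rho(t)\le r\le R\}$ and once on $\{r\le\rho_2\}$. For these times we obtain
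\[
z^\alpha\le Z\ \mbox{ in }[\rho(t),R]\qquad\mbox{and}\qquad z^\alpha\le Z_{\rho_2,\theta}\ \mbox{ in }[0,\rho_2].
\]
Altogether $0\le z^\alpha\le\theta\gamma$, so by Theorem \ref{T1}, $z^\alpha$ exists beyond $t_0$. At time $t_0$ it lies below $Z_{\rho_2,\theta}$ on all of $[0,R]$. By (\ref{trap}), $u_0^\alpha\notin\B$ for all $\alpha$ close to $\alpha_\star$, contrary to the definition of $\alpha_\star$.

Hence $\bar z(t):=\max z(\cdot,t)$ satisfies $\bar z<\gamma$ and $\sup\bar z=\gamma$, which means that $\limsup_{t\to\infty}\bar z(t)=\gamma$.

Finally, assume that $|u_r|\le\Lambda$ for all times. At a positive maximum of $z(\cdot,t)$ we have $u=\mu+(n-1)z/r\ge\mu$, and thus $E\ge\chi g(\bar z)-g(\Lambda/\mu)$. Since $\chi g(\gamma)=1>g(\Lambda/\mu)$, there is $\delta>0$ such that the locally Lipschitz function $\bar z$ satisfies $\bar z'\ge\delta$ a.e.\ in $\{\bar z>\gamma-\delta\}$. Then $\bar z$ reaches $\gamma$ in finite time, a contradiction.
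\qed

\section{Appendix: Two comparison lemmas}

The following statements are variants of \cite[Lemma 5.1]{BW2}. We include the proofs because we need explicit constants and moving boundaries. In both, $u$ and $z$ belong to a solution of (\ref{0}), and $d:=r^{n-1}(z-Z)$. We call $Z$ {\em regular} at a point if near that point it is of class $C^2$ in $r$ and of class $C^1$ in $t$.

\begin{lem}\label{LA1}
Let $Z$ be regular at $(r,t)$, where $0<r<R$. If $d(\cdot,t)$ has a nonnegative local maximum at $r$, then at this point $\mu+DZ=u>0$ and
\[
d_t\le\chi ud+r^{n-1}(\cN Z-Z_t).
\]
At a nonpositive local minimum, the same holds with the inequality reversed.
\end{lem}
\proof
We have $d_r=r^{n-1}(u-\mu-DZ)$. At a local maximum, therefore, $u=\mu+DZ$ and $u_r\le LZ$. As $0<g'\le1$, (\ref{eq}) gives
\[
z_t\le\cN Z+\chi u\big(g(z)-g(Z)\big)\le\cN Z+\chi u(z-Z).
\]
Minima are treated in the same way.
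\qed

\begin{lem}\label{LA2}
Let $0\le t_1<t_2<\tm$, and let $a<b$ be continuous functions from $[t_1,t_2]$ to $[0,R]$. Suppose that on $\{a(t)\le r\le b(t),\ t_1\le t\le t_2\}$ the function $d$ is continuous and $u\le N$, and that $d\le0$ on the lateral boundary. Assume that whenever $t>t_1$ and $d(\cdot,t)$ has a positive interior local maximum, $Z$ is regular and $Z_t\ge\cN Z$ at that point. Then
\[
\max d_+(\cdot,t)\le e^{\chi N(t-t_1)}\max d_+(\cdot,t_1)\qquad\mbox{for all }t\in[t_1,t_2].
\]
The corresponding statement holds for $-d$, with $Z_t\le\cN Z$ at negative local minima of $d$.
\end{lem}
\proof
Let $\Lambda>\chi N$. A positive maximum of $e^{-\Lambda t}d$ over the set in question cannot lie on the lateral boundary. Nor can it lie at an interior radius and a time $t>t_1$, since there Lemma \ref{LA1} would give $\Lambda d\le d_t\le\chi Nd$. It is thus attained at $t=t_1$. Letting $\Lambda\searrow\chi N$ completes the proof.
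\qed

\end{document}
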